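\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\qedp}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\bf Synchronization of Identical Linear Systems without Spectral Conditions or Uniform Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synchronization of identical linear systems coupled through a directed time-varying graph. The theorem of Scardovi and Sepulchre requires the absence of exponentially unstable modes and a uniformly connected graph. We remove the first assumption and weaken the second to a necessary one: the links that never cease to operate form a rooted graph. For any stabilizable and detectable system, one controller gives exponential synchronization on all such graphs whose waiting times obey a prescribed bound, which may grow arbitrarily fast. When the weights are piecewise constant, the weighted sum of relative outputs is the only measurement needed. For systems that are not Lyapunov stable, we determine exactly which sets of waiting-time bounds a single controller can serve.
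\end{abstract}

\section{Introduction}
A network synchronizes when local interactions drive all its members to one solution of their common dynamics. Two things work against this: the systems may drift apart when left alone, and the network may leave them alone for long periods. For identical linear systems $(A,B,C)$, Scardovi and Sepulchre \cite{SS} constructed a dynamic output feedback that synchronizes exponentially under three hypotheses: (i) the spectrum of $A$ lies in the closed left half-plane, (ii) the system is stabilizable and detectable, and (iii) the graph is uniformly connected.

In the {\it consensus} literature, where $A=0$, the effort has gone into (iii). Linear averaging converges under uniform connectivity \cite{Mocdc,Mo}, and needs no time bound when interactions are suitably reciprocal \cite{HT}. On general directed graphs it can fail when the waiting times grow \cite{Mo}, although slow growth is tolerated \cite{Lo}. The MinMax algorithms of Charron-Bost and Moran \cite{CM} reach exact agreement under connectivity that need not be uniform, in a round-based model where agents read their neighbors' messages individually. In that model, exact agreement is impossible if the waiting times are unrestricted \cite{FR}.

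In the {\it synchronization} literature, the effort has gone into (i) and into reducing the information used. Unstable modes are admitted over jointly connected graphs when their growth rate lies below a threshold set by the graph \cite{WZF,CLH}. Arbitrary instability and growing waiting times are treated in \cite{Mi}, for distributed estimation of one plant whose sensing nodes are given. Controllers that use only relative outputs are known for fixed graphs under (i) \cite{SSB}, and for minimum-phase systems on switching graphs that are rooted at every instant \cite{Ya}.

The present paper shows that (ii) is the only restriction needed on the systems, and that the graph need only be {\it recurrently connected}: the links that operate at arbitrarily late times form a rooted graph. Each such graph has a {\it horizon} $h$, a function that bounds how long agents wait to hear from the roots. There are three results.
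\begin{itemize}
\item For every system satisfying (ii) and every $h$, one controller synchronizes all networks with horizon $h$, whatever their size (Theorem \ref{th:main}). It uses the same signals as \cite{SS}: the agent's own output and one diffusive sum of $n$-vectors. Any choice of $h$ covers all uniformly connected graphs.
\item If the weights are piecewise constant, the same holds when each agent measures only $\sum_j a_{kj}(y_j-y_k)$, with no absolute measurement, no communication channel and no identifier (Theorem \ref{th:rel}).
\item The hypotheses are necessary (Theorem \ref{th:iff}). If $A$ is not Lyapunov stable and there are at least three agents, one controller can serve a set of horizons if and only if a single horizon eventually dominates each of them (Theorem \ref{th:fam}).
\end{itemize}

These are solvability results. The controllers are nonlinear, use a common clock and exact arithmetic, and have transients that depend on the graph. Where it applies, the linear controller of \cite{SS} remains preferable. With unstable modes and unbounded silences, no controller can be robust to persistent disturbances, as noted for estimation in \cite{Mi}.

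Several ideas are borrowed. Tracking a locally generated reference comes from \cite{SS,WSA}. The scheme of taking a minimum over recently heard maxima is that of \cite{CM}; here it is realized through sums with unknown weights. Exponential weighting is a known way to approximate extrema by averages \cite{Zh}. Signalling through the plant is classical in decentralized control \cite{KHY}, and naming anonymous agents by their histories is standard in distributed computing \cite{DV}. The converse uses an indistinguishability argument of the kind found in \cite{FNS,FR}.

Section \ref{sec:pre} introduces the connectivity notions and the problem. Sections \ref{sec:out} and \ref{sec:rel} construct the two controllers, and Section \ref{sec:nec} proves the converses. Section \ref{sec:ext} covers random graphs and time-varying systems, and Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:pre}
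\subsection{Notation and Terminology}
Matrix inequalities are entrywise, and $1_N$ is the vector of ones. A matrix $A$ is {\it Lyapunov stable} if $e^{At}$ is bounded for $t\ge0$. An {\it exponential polynomial} is a finite sum of terms $c\,t^le^{\mu t}$. Its values on any interval determine these terms.

\subsection{Communication Graphs}
A graph $\G(t)$ on the agents $1,\dots,N$ is given by bounded measurable weights $a_{kj}(t)\ge0$, with $a_{kk}=0$. The link $j\to k$ is active when $a_{kj}(t)>0$, meaning that $k$ receives from $j$. We write $A_d=(a_{kj})$ and $L=\operatorname{diag}(A_d1_N)-A_d$. A {\it switching graph} has right-continuous, piecewise constant weights with finitely many jumps in each bounded interval. No dwell time is assumed.

A {\it root} of a fixed digraph is a node from which all nodes can be reached. As in \cite{Mocdc}, $\G$ is {\it uniformly connected} if there are $T,\delta>0$ such that, for every $t$, the links with $\int_t^{t+T}a_{kj}\ge\delta$ form a rooted graph. We allow the root to vary with $t$.

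\begin{definition}
The link $j\to k$ is {\em recurrent} if $\int_t^\infty a_{kj}>0$ for all $t$. The recurrent links form the limit graph $\G_\infty$. The graph $\G$ is {\em recurrently connected} if the set $R$ of roots of $\G_\infty$ is nonempty.
\end{definition}

After some time $t^*$, all non-recurrent weights vanish almost everywhere. A nonempty set of agents that no recurrent link enters contains $R$, because a path from a root to that set must lie inside it.

\begin{definition}
A {\em horizon} is a nondecreasing function $h$ on $[0,\infty)$ with $h(t)\ge2t+1$. A recurrently connected graph is {\em $h$-connected} if, for all large $t$, every agent outside $R$ can be reached from $R$ along links satisfying
\[
\int_t^{h(t)}a_{kj}(s)\,ds\ \ge\ \frac1{h(t)} .
\]
\end{definition}

No timing condition is placed on the links inside $R$. Given $h$, put
\[
\tau_0=0,\qquad \tau_{i+1}=h(\tau_i),\qquad t_p=\tau_{p^2}.
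\]
We call $[\tau_i,\tau_{i+1})$ {\it window} $i$ and $[t_p,t_{p+1})$ {\it epoch} $p$. Epoch $p$ consists of $2p+1$ windows.

\begin{lemma}\label{le:graph}
(a) Every recurrently connected graph is $h$-connected for some $h$.

(b) If $\G$ is uniformly connected, or if $\G_\infty$ is strongly connected, then $\G$ is $h$-connected for every $h$.

(c) Let $\G$ be $h$-connected. For every large $p$ and every $k$, there are agents $j_0\in R$, $j_1,\dots,j_{N-1}=k$ with the following property. For each $l\ge1$, either $j_l=j_{l-1}$, or the weight of $j_{l-1}\to j_l$ has integral at least $1/t_{p+1}$ over the $l$-th window of epoch $p$.
\end{lemma}
\emph{Proof:} (a) For each integer $i\ge0$, let $H_i$ be the least integer $s>i$ such that $\int_i^s a_{kj}\ge1/s$ for all recurrent links. Any horizon with $h(t)\ge H_{\lceil t\rceil}$ for large $t$ will do.

(b) In the second case there is no agent outside $R$. In the first, for $t\ge t^*$ the links with $\int_t^{t+T}a_{kj}\ge\delta$ are recurrent, so a root of the graph they form belongs to $R$. For large $t$ we also have $h(t)\ge t+T$ and $1/h(t)\le\delta$.

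(c) Start with the set $R$ and, window after window, add the agents entered from the current set by a link of the stated size. Until the set contains all agents, $h$-connectivity provides such a link in each window. Thus $N-1$ windows suffice. \qedp

\subsection{Linear consensus algorithms}
Let $\Phi(t,s)$ be the transition matrix of $\dot w=-L(t)w$, and let $\Gamma$ bound the row sums of $A_d(t)$. We have $\Phi 1_N=1_N$, and $e^{\Gamma(t-s)}\Phi(t,s)$ is the transition matrix generated by $\Gamma I-L\ge A_d\ge0$. Its Peano--Baker series has nonnegative terms, so
\begin{equation}\label{eq:phi}
\Phi(t,s)\ \ge\ e^{-\Gamma(t-s)}\Big(I+\int_s^tA_d\Big).
\end{equation}
In particular $\Phi(t,s)$ is stochastic.

We also use the standard fact that zero is an algebraically simple eigenvalue of the Laplacian of a fixed rooted graph \cite{RB}. The rows of such a Laplacian therefore span all vectors with zero sum.

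\subsection{The Synchronization Problem}
The agents are
\begin{equation}\label{eq:sys}
\dot x_k=Ax_k+Bu_k,\qquad y_k=Cx_k,\qquad x_k\in\RR^n,\quad k=1,\dots,N.
\end{equation}
A {\it controller} is a deterministic rule that observes the plants only through their outputs and gives a unique closed-loop solution on $[0,\infty)$. It may use the time $t$. We call it {\it distributed} if, for fixed initial states, the following hold whenever two graphs coincide on $[0,s)$:
\begin{itemize}
\item[D1.] all trajectories coincide on $[0,s]$;
\item[D2.] an agent that receives no link after time $s$, in either graph, has the same trajectory in both.
\end{itemize}
These requirements are weak on purpose, to make the converses general.

\emph{Synchronization Problem on $\G$:} Find a distributed controller such that, for all initial states,
\begin{itemize}
\item[S1.] $u_k\to0$ and $x_k-x_0\to0$ for all $k$, where $x_0$ is some solution of $\dot x_0=Ax_0$;
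\item[S2.] if no link ever enters a set $S$ of agents, and these agents share the initial state $\xi$, then $x_k(t)-e^{At}\xi\to0$ for $k\in S$.
\end{itemize}
Condition S2 excludes the trivial solution in which every agent uses its own output to stabilize itself at the origin.

\section{Synchronization of linear systems with output feedback}\label{sec:out}
We first make the agents agree on a number faster than any exponential. Fix a horizon $h$ and $\varepsilon>0$, and let $\beta_p=\exp(2t_{p+2}^2)$. At time $t_1$, agent $k$ holds a number $\bar x_k$ and sets both its {\it level} $m_k$ and its {\it estimate} $z_k$ equal to $\bar x_k$. During each epoch $p\ge1$ it runs
\begin{equation}\label{eq:w}
w_k(t_p)=e^{-\beta_pm_k},\qquad \dot w_k=\sum_{j=1}^Na_{kj}(t)(w_j-w_k).
\end{equation}
At the end of the epoch it sets
\begin{equation}\label{eq:z}
z_k=-\beta_p^{-1}\log w_k(t_{p+1}^-),\qquad
m_k\leftarrow\begin{cases}\delta_k\lceil z_k/\delta_k\rceil&\text{if }z_k>m_k,\\ m_k&\text{otherwise.}\end{cases}
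\end{equation}
The {\it mesh} $\delta_k$ is chosen once, the first time that $z_k>m_k$. It is the largest number $2^l$, $l\in\mathbb Z$, not exceeding $\varepsilon(z_k-m_k)$. The estimate is constant between updates. Rounding will make the levels stop moving, and the large exponent makes the average in (\ref{eq:w}) act as a minimum.

\begin{lemma}\label{le:agree}
Let $\G$ be $h$-connected, and let $a=\min_k\bar x_k$ and $b=\max_k\bar x_k$. There is a number $z^*$ such that
\[
|z_k(t)-z^*|\le e^{-t^2}\qquad\text{for all $k$ and all large $t$.}
\]
All levels and estimates stay in $[a,\,a+(1+\varepsilon)^N(b-a)]$. If no link ever enters a set $S$ and $\bar x_k$ is constant on $S$, then $z_k\equiv\bar x_k$ for $k\in S$.
\end{lemma}
\emph{Proof:} With $\Phi_p=\Phi(t_{p+1},t_p)$, the estimate computed at $t_{p+1}$ satisfies
\begin{equation}\label{eq:mean}
e^{-\beta_pz_k}=\sum_j(\Phi_p)_{kj}\,e^{-\beta_pm_j}.
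\end{equation}
It therefore lies between the smallest and the largest level. Levels never decrease, so $a$ is a lower bound throughout.

For the upper bound we maintain a number $U$ that dominates all levels and is a multiple of every mesh chosen so far. Initially $U=b$. An update that introduces no mesh preserves these properties, since $z_k\le U$ gives $\delta_k\lceil z_k/\delta_k\rceil\le U$. If an update introduces meshes, round $U$ up to a multiple of the largest new one. Meshes are powers of two, so $U$ is then a multiple of all of them, old and new. Each new mesh is at most $\varepsilon(U-a)$, so $U-a$ grows by a factor of at most $1+\varepsilon$. This happens at most $N$ times, which proves the bound.

Each level is nondecreasing and bounded, and lies in $\delta_k\mathbb Z$ after its first change. Hence all levels are eventually constant. Let $z^*$ be the smallest final level, and let $Z$ be the set of agents that have it.

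Suppose that a recurrent link $j\to k$ has $k\in Z$ and $j\notin Z$. By (\ref{eq:phi}), $(\Phi_p)_{kj}>0$ for infinitely many $p$. For a large such $p$, (\ref{eq:mean}) gives $z_k>z^*=m_k$, and the level of $k$ rises, a contradiction. So no recurrent link enters $Z$, and $R\subseteq Z$.

Now take $p$ large. Apply (\ref{eq:phi}) to each window of epoch $p$ and multiply along the chain of Lemma \ref{le:graph}(c). For every $k$ there is $j_0\in R$ with
\[
(\Phi_p)_{kj_0}\ \ge\ e^{-\Gamma t_{p+1}}\,t_{p+1}^{-(N-1)}\ \ge\ e^{-(\Gamma+N)t_{p+1}}.
\]
Since $m_{j_0}=z^*$, equation (\ref{eq:mean}) yields, for large $p$,
\[
0\le z_k-z^*\le(\Gamma+N)\,t_{p+1}/\beta_p\le\exp(-t_{p+2}^2).
\]
This estimate is in use on $[t_{p+1},t_{p+2})$, which proves the convergence claim. Finally, on a set $S$ as in the statement, the variables $w_k$ are equal and constant in each epoch, so nothing changes there. \qedp

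\medskip
We now turn to (\ref{eq:sys}). Choose $K$ and $H$ such that $A+BK$ and $A+HC$ are Hurwitz. On $[0,t_1)$, agent $k$ applies $u_k=0$ and computes
\[
\bar x_k=W^\dagger\int_0^{t_1}e^{A^Tt}C^Ty_k(t)\,dt,\qquad W=\int_0^{t_1}e^{A^Tt}C^TCe^{At}\,dt,
\]
where $W^\dagger$ is the pseudoinverse. Then $x_k(0)-\bar x_k$ lies in $\ker W$, the unobservable subspace. From $t_1$ on, the agent runs (\ref{eq:w})--(\ref{eq:z}) on each coordinate of $\bar x_k$, which produces $z_k(t)\in\RR^n$. It applies
\begin{equation}\label{eq:ctrl}
\begin{aligned}
\dot{\hat x}_k&=A\hat x_k+Bu_k+H(C\hat x_k-y_k),\qquad \hat x_k(t_1)=e^{At_1}\bar x_k,\\
u_k&=K\big(\hat x_k-e^{At}z_k\big).
\end{aligned}
\end{equation}
The controller is the same for all agents and depends neither on $N$ nor on the weights. Its only network signal is the sum in (\ref{eq:w}).

\begin{theorem}\label{th:main}
Let $(A,B)$ be stabilizable and $(A,C)$ detectable, and let $h$ be any horizon. The controller (\ref{eq:w})--(\ref{eq:ctrl}) solves the Synchronization Problem for every $N$ and every $h$-connected graph. More precisely, for each initial condition there is $z^*\in\RR^n$ such that
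\[
\|x_k(t)-e^{At}z^*\|+\|u_k(t)\|=O(e^{-\lambda t})
\]
for every $\lambda>0$ that makes $A+BK+\lambda I$ and $A+HC+\lambda I$ Hurwitz.
\end{theorem}
\emph{Proof:} Take $z^*$ from Lemma \ref{le:agree}, coordinate by coordinate. Put $e_k=x_k-\hat x_k$, $\tilde x_k=x_k-e^{At}z^*$ and $\rho_k=e^{At}(z_k-z^*)$. For $t\ge t_1$,
\[
\dot e_k=(A+HC)e_k,\qquad u_k=K(\tilde x_k-e_k-\rho_k),\qquad \dot{\tilde x}_k=(A+BK)\tilde x_k-BK(e_k+\rho_k).
\]
For large $t$ we have $\|\rho_k(t)\|\le\sqrt n\,e^{\|A\|t-t^2}$, which decays faster than any exponential. Variation of constants gives the estimate, and hence S1.

For $S$ as in S2, the vectors $\bar x_k$ coincide on $S$, so $z_k\equiv\bar x_k$ there. Since $y_k=Ce^{At}\bar x_k$ along the free motion, $\hat x_k=e^{At}\bar x_k$ and $u_k=0$ solve (\ref{eq:ctrl}). This proves S2. \qedp

\begin{remark}
By Lemma \ref{le:graph}(b), the choice $h(t)=2t+1$ already covers all uniformly connected graphs, and all graphs with a strongly connected limit graph. Lemma \ref{le:agree} also locates the limit: when $\varepsilon$ is small compared with $1/N$, the vector $z^*$ lies in a slight enlargement of the smallest box containing $\bar x_1,\dots,\bar x_N$.
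\end{remark}

\section{Synchronization of linear systems with relative output feedback}\label{sec:rel}
In this section the graph is a switching graph, and agent $k$ measures only
\[
\zeta_k(t)=\sum_{j=1}^Na_{kj}(t)\big(y_j(t)-y_k(t)\big).
\]
The agents will pass information through vanishing perturbations of their inputs. The construction stores whole measurement histories and serves only to prove existence.

Let the system be stabilizable and detectable. We assume that $A$ is not Hurwitz, since otherwise $u_k=0$ suffices. Let $P$ be the spectral projector of $A$ for the closed right half-plane, and let $E\ne\{0\}$ be its range. We call $\xi_k=Px_k(0)$ the {\it position} of agent $k$. By detectability, the values of $Ce^{At}x$ on any interval determine $Px$.

Choose $K$ with $A+BK$ Hurwitz. The reachable subspace contains $E$, and the unobservable subspace meets $E$ only at $0$. Hence $C(sI-A)^{-1}B\not\equiv0$. State feedback preserves this property, so there is a vector $b$ with
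\[
F(s):=C(sI-A-BK)^{-1}Bb\not\equiv0 .
\]
Fix a bounded interval $\Theta\subset(1,\infty)$ such that, for $\theta\in\Theta$, the number $-\theta$ is neither an eigenvalue of $A$ or $A+BK$ nor a zero of $F$. Agent $k$ applies
\begin{equation}\label{eq:rel}
u_k=K\big(\chi_k-e^{At}d_k\big)+b\,e^{-\theta_kt},\qquad \dot\chi_k=A\chi_k+Bu_k,\quad\chi_k(0)=0,
\end{equation}
where $d_k\in E$ and $\theta_k\in\Theta$ are constant in each window. Then $x_k=e^{At}x_k(0)+\chi_k$. In each window, $y_k$ equals $F(-\theta_k)e^{-\theta_kt}$ plus an exponential polynomial whose exponents are eigenvalues of $A$ or $A+BK$.

The {\it record} $r_k(i)$ is the restriction of $\zeta_k$ to $[0,\tau_i)$. It is piecewise an exponential polynomial, so it is specified by finitely many real numbers. Fix an injection from the set of all such functions into $\Theta$, and let $\theta_k$ in window $i$ be the image of $r_k(i)$. The vector $d_k$ and all other variables defined below will also be functions of the record, the same functions for every agent. Whoever knows $r_j(i)$ can therefore reproduce all computations of agent $j$, including $\chi_j$ throughout window $i$.

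\begin{lemma}\label{le:dec}
For each $t$ in window $i$, the record $r_k(i+1)$ determines:

(a) every record $r\ne r_k(i)$ held by an agent $j$ with $a_{kj}(t)>0$, together with the total weight $\alpha_k(t,r)=\sum_{j:\,r_j(i)=r}a_{kj}(t)$;

(b) the vector $v_k(t)=\sum_ja_{kj}(t)(\xi_j-\xi_k)$.
\end{lemma}
\emph{Proof:} On a short interval starting at $t$, the weights are constant and $\zeta_k$ is an exponential polynomial. For $\theta\in\Theta\setminus\{\theta_k\}$, its term with exponent $-\theta$ has coefficient $F(-\theta)\sum_{j:\,\theta_j=\theta}a_{kj}(t)$. This gives (a).

Agents with the record $r_k(i)$ have $\chi_j=\chi_k$. So the data in (a) determine $\sum_ja_{kj}C(\chi_j-\chi_k)$ on that interval. Subtracting this from $\zeta_k$ leaves $Ce^{At}\sum_ja_{kj}(x_j(0)-x_k(0))$, which gives (b). \qedp

\medskip
We say that the records in (a) are {\it decoded} by $k$. An agent {\it knows} its own records, the records it has decoded and, recursively, all records known to the holders of these. If $j\to k$ is active during window $i$, then $k$ knows $r_j(i)$ at time $\tau_{i+1}$.

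Next, the agents recover individual relative positions from the sums $v_k$. For an integer $c\ge0$, the {\it $c$-name} $\nu(r)$ of a record $r$ is its restriction to $[0,\tau_c)$. Introduce one unknown $X_\nu\in E$ for each name. By Lemma \ref{le:dec}, a known record $r'$ gives, for each time $t\ge\tau_c$ that it covers, an equation
\begin{equation}\label{eq:lin}
\sum_r\alpha(t,r)\big(X_{\nu(r)}-X_{\nu(r')}\big)=v(t).
\end{equation}
Only finitely many distinct equations arise.

At time $\tau_{i+1}$, agent $k$ treats each record $r$ decoded in window $i$ as follows. It finds the largest $c\le i$ for which $X_{\nu(r)}-X_{\nu(r_k(i))}$ is a linear combination of the left sides of its known equations (\ref{eq:lin}). It selects one such combination by a fixed rule, and lets $\Delta_k(r)$ be the same combination of the right sides. If there is no such $c$, it sets $\Delta_k(r)=0$.

\begin{lemma}\label{le:loc}
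Let the switching graph be recurrently connected. For all large $i$, agents with the same record have the same position, and $\Delta_k(r_j(i))=\xi_j-\xi_k$ whenever $k$ decodes $r_j(i)$ in window $i$.
\end{lemma}
\emph{Proof:} Call $j$ and $l$ {\it twins} if $\zeta_j=\zeta_l$ on $[0,\infty)$. As there are finitely many agents, there is $c^*$ with $\tau_{c^*}\ge t^*$ such that agents with equal records at $\tau_{c^*}$ are twins. Choose a finite set $\mathcal T$ of times after $\tau_{c^*}$ such that every recurrent link is active at one of them. Then $\bar L=\sum_{t\in\mathcal T}L(t)$ is a Laplacian with underlying graph $\G_\infty$.

Let $V\subseteq\RR^N$ be the space of vectors that are constant on each class of twins. At a time $t\ge\tau_{c^*}$, twins decode the same total weights from the other classes and the same vector $v$. The first fact gives $\bar LV\subseteq V$. The second gives $\bar L\xi\in V$, where $\xi\in\RR^N$ lists any one coordinate of the positions. Zero is a simple eigenvalue of $\bar L$ and $1_N\in V$, so $\bar L$ induces an invertible map on $\RR^N/V$. Hence $\xi\in V$, that is, twins have equal positions.

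It follows that, for every $c\ge c^*$, the $c$-names correspond to the classes of twins, and all equations (\ref{eq:lin}) are satisfied by the true positions. It remains to show that, for large $i$, the required combination exists with $c=c^*$. The largest admissible $c$ is then at least $c^*$, and the computed value is correct.

Let $Y$ consist of $k$ and the agents with a path to $k$ in $\G_\infty$. No recurrent link enters $Y$, so the restriction of $\bar L$ to $Y$ is the Laplacian of a rooted graph. Its rows span the vectors on $Y$ with zero sum. For $j\in Y$, the form $X_j-X_k$ is thus a combination of the forms
\[
\sum_{l'}a_{ll'}(t)(X_{l'}-X_l),\qquad l\in Y,\quad t\in\mathcal T .
\]
Identifying the unknowns of twins turns these forms into left sides of (\ref{eq:lin}). Records travel along recurrent links, so $k$ eventually knows all these finitely many equations. Finally, every agent from which $k$ receives after $t^*$ lies in $Y$. \qedp

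\medskip
To define $d_k$, order $E$ lexicographically in a fixed basis. This order is total and invariant under translation. Agent $k$ keeps vectors $m_k,\mu_k,d_k\in E$, initially zero. At time $\tau_{i+1}$ it sets
\begin{equation}\label{eq:mm}
m_k\leftarrow\max_r\{m_k,\ m(r)+\Delta_k(r)\},\qquad \mu_k\leftarrow\min_r\{\mu_k,\ \mu(r)+\Delta_k(r)\}.
\end{equation}
Here $r$ ranges over the records decoded in window $i$, and $m(r),\mu(r)$ are the values that their holders had in that window. If nothing was decoded, the values are kept. If $\tau_{i+1}$ ends an epoch, the agent then sets $d_k\leftarrow\mu_k$, followed by $\mu_k\leftarrow m_k$.

\begin{theorem}\label{th:rel}
Let $(A,B)$ be stabilizable and $(A,C)$ detectable, and let $h$ be any horizon. There is a controller, identical for all agents and fed only by $\zeta_k$, that solves the Synchronization Problem for every $N$ and every $h$-connected switching graph. Convergence is exponential, with a rate independent of $N$ and of the graph.
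\end{theorem}
\emph{Proof:} Use (\ref{eq:rel})--(\ref{eq:mm}); the closed loop is well defined by induction on the windows. Put $M_k=\xi_k+m_k$ and $Q_k=\xi_k+\mu_k$. By Lemma \ref{le:loc}, in all late windows the update (\ref{eq:mm}) replaces $M_k$ by the largest $M_j$, and $Q_k$ by the smallest $Q_j$, among $k$ and the agents from which it received. Neighbors with the same record as $k$ have the same values as $k$, so omitting them changes nothing.

From some time on, the $M_k$ are therefore nondecreasing and lie in a fixed finite set. So they are eventually constant, and then $M_j\le M_k$ along every recurrent link $j\to k$. All roots thus hold the smallest final value, which we call $z^*$.

Each late epoch begins with $Q_k=M_k\ge z^*$, with equality on $R$. The chains of Lemma \ref{le:graph}(c) carry $z^*$ to every $Q_k$ before the epoch ends. Hence $d_k=z^*-\xi_k$ from some time on. From then on, $\tilde\chi_k=\chi_k-e^{At}d_k$ satisfies
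\[
\dot{\tilde\chi}_k=(A+BK)\tilde\chi_k+Bb\,e^{-\theta_kt},\qquad x_k-e^{At}z^*=\tilde\chi_k+e^{At}(I-P)x_k(0).
\]
Since $\theta_k>1$, both $x_k-e^{At}z^*$ and $u_k=K\tilde\chi_k+be^{-\theta_kt}$ decay exponentially, at a rate determined by $A$ and $A+BK$. This proves S1.

For $S$ as in S2, induction on the windows shows that the agents of $S$ apply the same input and measure $\zeta_k\equiv0$. They decode nothing, so $d_k\equiv0$ and $\chi_k\to0$. This proves S2. \qedp

\section{Necessity of the assumptions}\label{sec:nec}
For a single graph, the conditions above are exact. We allow any starting time, since otherwise agreement could be produced by links that later disappear.

\begin{theorem}\label{th:iff}
Let $N\ge2$ and let $A$ not be Hurwitz. The Synchronization Problem is solvable on $\G(s+\cdot)$ for every $s\ge0$ if and only if $(A,B)$ is stabilizable, $(A,C)$ is detectable and $\G$ is recurrently connected. For a switching graph it is then solvable from the signals $\zeta_k$ alone.
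\end{theorem}
\emph{Proof:} Sufficiency follows from Lemma \ref{le:graph}(a) and Theorems \ref{th:main} and \ref{th:rel}.

If $(A,B)$ is not stabilizable, some non-decaying mode of $x_1-x_2$ is unaffected by the inputs. If $(A,C)$ is not detectable, adding a non-decaying unobservable free solution to $x_1$ turns one closed-loop solution into another, and they cannot both satisfy S1.

If $\G_\infty$ has no root, there are two disjoint nonempty sets of agents that no recurrent link enters. Take $s=t^*$. Start one set at $0$ and the other at a state whose free solution does not decay. Then S2 contradicts S1. \qedp

\medskip
One would like a single controller for all recurrently connected graphs, with no horizon given. For systems that are not Lyapunov stable this is impossible, and the next result identifies exactly what must be known about the horizon.

\begin{theorem}\label{th:fam}
Let $N\ge3$, and let the system be stabilizable and detectable with $A$ not Lyapunov stable. For a nonempty set $\mathcal H$ of horizons, the following are equivalent.

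(a) One distributed controller solves the Synchronization Problem on every graph with $N$ agents that is $h$-connected for some $h\in\mathcal H$.

(b) There is a horizon $g$ such that each $h\in\mathcal H$ satisfies $h(t)\le g(t)$ for all large $t$.

The equivalence remains true if (a) is restricted to graphs with weights in $\{0,1\}$ that switch at integer times.
\end{theorem}
\emph{Proof:} If $h\le g$ eventually, every $h$-connected graph is $g$-connected. So (b) implies (a) by Theorem \ref{th:main}.

Assume (a) for the restricted graphs. Fix initial states such that $e^{At}(x_1(0)-x_2(0))$ is unbounded. A {\it word} $\sigma$ of length $s$ is a sequence of $s$ digraphs with weights in $\{0,1\}$, each used for one unit of time. Let $x_k^\sigma$ be the trajectory of agent $k$ when $\sigma$ is followed forever by the empty graph. By D2, appending digraphs in which no link enters $k$ does not change $x_k^\sigma$. Call $\sigma$ {\it split} if $x_j^\sigma-x_k^\sigma$ is unbounded for some $j,k$.

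The word of length zero is split. Indeed, by D2 agent $k$ has the same trajectory under the empty graph as under the constant star of links out of $k$. That star is uniformly connected, so S2 gives $x_k^\sigma-e^{At}x_k(0)\to0$.

Every split word can be extended by a {\it block} of two digraphs that keeps it split and contains all links out of some agent. To see this, let $x_j^\sigma-x_k^\sigma$ be unbounded. In the first digraph, activate the links from $j$ and from $k$ to every other agent. The trajectories of $j$ and $k$ are unchanged. The new trajectory of a third agent $l$ is at unbounded distance from at least one of them, say from that of $j$. In the second digraph, activate only $j\to k$. The trajectories of $j$ and $l$ are unchanged, so the word is split, and all links out of $j$ have been used.

For each even $s$ there are finitely many words of length $s$. We can therefore choose an even integer $f(s)>s$ such that, for every split word $\sigma$ of length $s$, some difference $x_j^\sigma-x_k^\sigma$ exceeds $s$ in norm at a time in $[s,f(s)]$. Define the horizon
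\[
g(t)=\max\Big\{2t+1,\ 2+\max_{s\le t+4,\ s\text{ even}}f(s)\Big\}.
\]

Suppose that some $h\in\mathcal H$ exceeds $g$ at arbitrarily large times. We build a graph in stages, starting from the word of length zero. Given a split word of even length, choose a time $t'$ beyond its end with $h(t')>g(t')$, and let $s$ be the even integer in $[t'+2,t'+4)$. Append blocks up to time $s$, and then empty digraphs up to time $f(s)$. The word is still split, so the step can be repeated forever. By D1, the disagreement exceeds $s$ during each silence $[s,f(s)]$, and S1 fails on the resulting graph.

It remains to check that this graph is $h$-connected. Let $t\ge3$, so that $h(t)\ge t+4$. If the first even integer not less than $t$ starts a block, that block lies in $[t,h(t)]$. Otherwise this integer lies in a silence $[s,f(s))$, and $t>s-2\ge t'$. Then $h(t)\ge h(t')>f(s)+2$, so the block starting at $f(s)$ lies in $[t,h(t)]$.

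In both cases, all links out of some agent are active for a unit of time within $[t,h(t)]$. For large $t$ these links are recurrent, so that agent belongs to $R$. The graph is thus $h$-connected, which contradicts (a). \qedp

\begin{remark}
The converse applies to controllers that know $N$, use identifiers and read each neighbor's entire state. For double integrators and for exponentially unstable systems, none of this allows a set of horizons beyond those already served by Theorem \ref{th:main}. Every countable set of horizons satisfies (b), whereas the set of all horizons does not.
\end{remark}

\section{Extensions and Generalizations}\label{sec:ext}
\subsection{Random Graphs}
A probability law on graphs always supplies a horizon. No independence, stationarity or moment condition is needed.

\begin{corollary}
Let the system be stabilizable and detectable, and let $\G$ be a random graph that is almost surely recurrently connected. There is a horizon, depending only on the law of $\G$, for which the controller of Theorem \ref{th:main} synchronizes almost surely. For switching graphs the same holds with the controller of Theorem \ref{th:rel}.
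\end{corollary}
\emph{Proof:} The numbers $H_i$ in the proof of Lemma \ref{le:graph}(a) are almost surely finite. Choose constants $\bar H_i$ with $\Pr(H_i>\bar H_i)\le2^{-i}$, and a horizon with $h(t)\ge\bar H_{\lceil t\rceil}$. By the Borel--Cantelli lemma, $\G$ is almost surely $h$-connected. \qedp

\subsection{Time-Varying Linear Systems}
Let $A(t)$, $B(t)$ and $K(t)$ be bounded and piecewise continuous, with $A+BK$ uniformly exponentially stable. Let $\Psi(t)$ be the transition matrix of $A(\cdot)$ from time $0$, and suppose that each agent measures its state. Run (\ref{eq:w})--(\ref{eq:z}) with $\bar x_k=x_k(0)$, put $z_k=x_k(0)$ before $t_1$, and apply $u_k=K(t)(x_k-\Psi(t)z_k)$. Then $\tilde x_k=x_k-\Psi z^*$ obeys
\[
\dot{\tilde x}_k=(A+BK)\tilde x_k-BK\Psi\,(z_k-z^*).
\]
Since $\Psi$ grows at most exponentially, Lemma \ref{le:agree} gives exponential synchronization on every $h$-connected graph. For periodic systems, this removes the condition on the characteristic exponents made in \cite{SS}.

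\section{Examples}\label{sec:ex}
The first example shows that the controller of \cite{SS} does not cover the new cases. The second shows that Theorem \ref{th:rel} needs its restriction on the weights.

\medskip
\emph{Example 1: Unstable modes and sparse contacts}\\
Take two agents with the single link $1\to2$, and the state feedback controller of \cite{SS}, with internal states $\eta_k$ and $u_k=K\eta_k$. Its variables $s_k=x_k-\eta_k$ satisfy $\dot s_k=As_k+\sum_ja_{kj}(s_j-s_k)$. If $x_1(0)=\eta_1(0)=\eta_2(0)=0$, then $x_1\equiv0$ and
\[
s_2(t)=\exp\Big(-\int_0^ta_{21}\Big)\,e^{At}x_2(0).
\]
Condition S1 would force $Ks_2=Kx_2-u_2\to0$.

Let $A=B=1$, with $a_{21}=1$ on the intervals $[2i,2i+1)$ and $a_{21}=0$ elsewhere. The graph is uniformly connected, but $s_2(2i)=e^ix_2(0)$.

Next take double integrators, with $a_{21}=1$ only on the intervals $[3^i,3^i+1)$, $i\ge0$, and $x_2(0)=(0,1)^T$. Then $s_2(3^i)=e^{-i}(3^i,1)^T$, and the first entry of a stabilizing $K$ is nonzero.

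In both cases $Ks_2$ is unbounded for every stabilizing gain. Both graphs are $h$-connected for $h(t)=3t+1$, so Theorems \ref{th:main} and \ref{th:rel} apply.

\medskip
\emph{Example 2: Harmonic oscillators with continuously varying weights}\\
Take three agents $\ddot y_k=-y_k+u_k$ and the free solution $\phi_k(t)=\cos(t-2\pi k/3)$. Let $\{j,k,l\}=\{1,2,3\}$. When $|\phi_k|\le1/4$, the differences $\phi_j-\phi_k$ and $\phi_l-\phi_k$ have opposite signs and magnitudes in $[1/4,2]$. At those times set
\[
a_{kj}=|\phi_l-\phi_k|,\qquad a_{kl}=|\phi_j-\phi_k|,
\]
and at all other times let $k$ receive nothing. This graph is periodic, piecewise continuous and uniformly connected, and $\sum_ja_{kj}(\phi_j-\phi_k)\equiv0$.

Adding $\phi$ to a closed-loop solution leaves every $\zeta_k$ unchanged. Hence no controller fed only by the $\zeta_k$ synchronizes from all initial states. Theorem \ref{th:main} does apply to this graph.

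\section{Conclusion and future work}
Identical linear systems that are not already asymptotically stable can be synchronized from every starting time exactly when they are stabilizable and detectable and the graph is recurrently connected. Instability imposes no restriction, and on switching graphs the summed relative outputs suffice. Uniform connectivity can be replaced by any prescribed horizon. For three or more systems that are not Lyapunov stable, such a prescription cannot be avoided. We have not characterized the sets of horizons that one controller can serve when $A$ is Lyapunov stable, nor determined whether the common clock can be removed.

\end{document}
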